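# Tiling complexity: A square-root threshold for nonregular languages

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies how small the tiling complexity of a nonregular language can be, a question raised by Condon, Hellerstein, Pottle and Wigderson. We show that it need not be linear: there are nonregular unary languages of tiling complexity $O(\sqrt n)$. This order is optimal for every language outside PSPACE. For tilings given by nondeterministic automata, we prove a square-root lower bound for every language with a non-periodic syntactic monoid, and hence for all nonregular bounded or commutative languages. Whether the lower bound holds for all nonregular languages is left open.

## 1. Introduction

The tiling complexity of a language $L$ is the number of monochromatic rectangles needed to cover the matrix that records whether $xy\in L$, for words $x,y$ of length at most $n$. Condon, Hellerstein, Pottle and Wigderson [3] proved that for a nonregular language it is at least $2^{\Omega(\sqrt{\log n})}$ infinitely often. They asked whether this can be improved, and noted that every nonregular language known to them needs $\Omega(n)$ tiles infinitely often. For deterministic automata, a linear lower bound is a classical theorem of Karp [5].

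A basic example shows why tilings behave differently. Write $m=2^i3^jr$ with $r$ coprime to $6$, and let $a^m$ belong to $L$ if $2^i<3^j$. To certify this for $m=x+y$, take the least power $3^h$ above $2^i$. Give the residue of $x$ modulo $3^h$, and the binary digit in position $i$, where $x$ and $-y$ differ. This proves $3^h\mid m$ and $2^{i+1}\nmid m$. There is no need to prove $2^i\mid m$, so the certificate is one of only $O(\sqrt m)$ possibilities. Non-membership is certified symmetrically.

We obtain the following results.

* There are continuum many nonregular unary languages of tiling complexity $O(\sqrt n)$. So there is no linear lower bound (Thm. 1).
* Only countably many languages can be tiled with at most $\sqrt n$ tiles of each colour for all large $n$, and all of them are in PSPACE (Thm. 3).
* Suppose that $L$ and its complement are accepted, up to length $n$, by nondeterministic automata whose sizes have product $o(n)$. Then the syntactic monoid of $L$ is periodic (Thm. 4). Together with Thm. 2, this determines the exponent $1/2$ for unary, bounded and commutative languages in the automaton model.
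* If the syntactic monoid is an infinite group, periodic or not, one of the two automata needs $\Omega(n^{1/3})$ states infinitely often (Thm. 5).

These results do not close the gap of [3] completely. For an arbitrary nonregular language, the lower bound of [3] is not improved here.

Sec. 2 fixes the notation, and Sec. 3 constructs the languages with small tilings. In Sec. 4 we derive the lower bound for tilings. Sec. 5 relates small automata to periodic monoids, and Sec. 6 treats groups. Earlier work is discussed in Sec. 7, and Sec. 8 states what remains open.

## 2. Preliminaries

### 2.1 Languages and monoids

Let $\Sigma$ be a finite alphabet and $L\subseteq\Sigma^*$. The *colour* $c(w)$ of a word is $1$ if $w\in L$ and $0$ otherwise. We write $u\sim v$ if $c(xuy)=c(xvy)$ for all $x,y$. The quotient $\Sigma^*/{\sim}$ is the *syntactic monoid*, which is finite if and only if $L$ is regular. A monoid is *periodic* if every element has finitely many distinct powers.

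The language $L$ is *commutative* if its syntactic monoid is. It is *bounded* if $L\subseteq u_1^*\cdots u_r^*$ for some words $u_1,\dots,u_r$.

### 2.2 Tilings and automata

**Definition 1 (Tiling complexity [3]).** For $b\in\{0,1\}$, a *$b$-tile* is a set $X\times Y$ of pairs of words with $c(xy)=b$ for all $x\in X$, $y\in Y$. Let $T^b(n)$ be the least number of $b$-tiles covering all pairs $(x,y)$ with $|x|,|y|\le n$ and $c(xy)=b$. The *tiling complexity* of $L$ is $T^0(n)+T^1(n)$.

By an *automaton* we mean a nondeterministic finite automaton without silent moves, possibly with several initial states. Its number of states is written $|P|$ and is at least $1$.

**Definition 2 (Nondeterministic automaticity, cf. [9]).** Let $N^b(n)$ be the least size of an automaton that accepts, among the words of length at most $n$, exactly those of colour $b$. Such an automaton of least size is called *$(b,n)$-optimal*.

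Note that $N^b$ is nondecreasing, and that nothing is required on longer words.

**Lemma 1.** $T^b(n)\le N^b(2n)$.

*Proof.* For a state $q$ of a $(b,2n)$-optimal automaton, let $X_q$ consist of the words of length at most $n$ leading from an initial state to $q$. Let $Y_q$ consist of those leading from $q$ to a final state. The sets $X_q\times Y_q$ are $b$-tiles and cover all required pairs. ∎

## 3. Nonregular languages with small tilings

**Definition 3 (Staircase languages).** A *staircase* is a sequence $\sigma=\sigma_1\sigma_2\cdots$ over $\{2,3\}$ in which both values occur infinitely often. Put $d_0=1$ and
$$d_k=\sigma_1\cdots\sigma_k=A_kB_k,$$
where $A_k$ is a power of $2$ and $B_k$ a power of $3$. For $m\ge1$ let $k(m)$ be the least $k$ with $d_k\nmid m$. We define
$$L_\sigma=\{a^m \mid m\ge1,\ \sigma_{k(m)}=2\}.$$

**Lemma 2.** The languages $L_\sigma$ are nonregular and pairwise distinct.

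*Proof.* For $r$ coprime to $6$ we have $k(rd_k)=k+1$, so the colour of $a^{rd_k}$ determines $\sigma_{k+1}$. Taking $r=1$, we recover $\sigma$ from $L_\sigma$ by induction.

If $L_\sigma$ were regular, all large multiples of some number $p=2^i3^jr$, with $r$ coprime to $6$, would have the same colour. Since $p\mid rd_k$ for all large $k$, the sequence $\sigma$ would be eventually constant. ∎

The next lemma shows that only one of the two factors of $d_k$ has to be verified as a divisor.

**Lemma 3.** Let $m\ge1$. If $A_k\nmid m$ and $B_k\mid m$ for some $k$, then $c(a^m)=1$. If $B_k\nmid m$ and $A_k\mid m$ for some $k$, then $c(a^m)=0$.

*Proof.* In the first case $l:=k(m)\le k$, so $B_l\mid m$. Hence $A_l\nmid m$, whereas $A_{l-1}\mid m$. Thus $\sigma_l=2$. The second case is symmetric. ∎

**Theorem 1.** For every $\alpha\in(0,1)$ there are continuum many nonregular unary languages with $T^1(n)=O(n^\alpha)$ and $T^0(n)=O(n^{1-\alpha})$.

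*Proof.* We identify words with their lengths. First we tile an arbitrary staircase language.

Let $\sigma_k=2$. For an integer $z$ put $\delta(z)=\lfloor (z\bmod A_k)/A_{k-1}\rfloor\in\{0,1\}$. For every residue $r$ modulo $B_k$ and every $\beta\in\{0,1\}$ define
$$X=\{x\mid x\equiv r \ (\mathrm{mod}\ B_k),\ \delta(x)=\beta\},\qquad Y=\{y\mid -y\equiv r \ (\mathrm{mod}\ B_k),\ \delta(-y)\ne\beta\}.$$
For $(x,y)\in X\times Y$ we have $B_k\mid x+y$ and $A_k\nmid x+y$. So $X\times Y$ is a $1$-tile by Lemma 3.

Conversely, let $k(x+y)=k$. Then $x$ and $-y$ agree modulo $B_k$ and modulo $A_{k-1}$, but not modulo $A_k$. Hence $\delta(x)\ne\delta(-y)$, and one of these $2B_k$ tiles contains $(x,y)$.

If $\sigma_k=3$, the same construction with the two primes interchanged gives $3A_k$ tiles of colour $0$. One more tile covers $(0,0)$.

For $1\le m\le2n$ we have $d_{k(m)-1}\mid m$, so $d_{k(m)}\le6n$. Therefore
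$$T^1(n)\le\sum_{d_k\le6n}2B_k,\qquad T^0(n)\le1+\sum_{d_k\le6n}3A_k .$$
Put $t_k=B_k/d_k^\alpha$. If all $t_k$ lie in $[1/4,6]$, then $B_k\le6d_k^\alpha$ and $A_k\le4d_k^{1-\alpha}$. As $d_k\ge2d_{k-1}$, the two sums are then $O(n^\alpha)$ and $O(n^{1-\alpha})$.

It remains to find many such staircases. We have $t_0=1$. A step $2$ multiplies $t$ by $2^{-\alpha}\in(1/2,1)$, and a step $3$ multiplies it by $3^{1-\alpha}\in(1,3)$. Choose $\sigma_k=2$ if $t_{k-1}>2$, choose $\sigma_k=3$ if $t_{k-1}<1/2$, and choose freely otherwise.

Then $t_k$ stays in $[1/4,6]$, so both values occur infinitely often. Every series of forced steps ends in $[1/2,2]$, so there are infinitely many free choices. Lemma 2 completes the proof. ∎

**Example 1.** Choose $\sigma_k=2$ exactly when $A_{k-1}<B_{k-1}$. Then $L_\sigma$ is the language of Sec. 1. Here $B_k/A_k\in[1/2,3]$, so the estimate above applies with $\alpha=1/2$.

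An automaton cannot inspect a single high digit as cheaply as a tile can. Using a new prime in every step avoids this problem at a logarithmic cost.

**Theorem 2.** There is a nonregular unary language with $N^b(n)=O(\sqrt n\,\log^{3/2}n)$ for both $b$.

*Proof.* Let $p_1<p_2<\cdots$ be the primes. Let $a^m\in L$ if $m\ge1$ and the least prime not dividing $m$ has odd index. For any $p\ge1$ and all large $k$, the least prime not dividing $p\cdot p_1\cdots p_{k-1}$ is $p_k$. So arbitrarily large multiples of $p$ have both colours, and $L$ is nonregular.

Put $R_k=p_{k-1}p_{k-3}\cdots$, with $R_1=1$. A cycle with $p_kR_k$ states can test whether $R_k\mid m$ and $p_k\nmid m$. If the test succeeds, the index of the least non-dividing prime has the parity of $k$. Conversely, the test succeeds whenever that index is $k$.

For words of length at most $n$ we thus need only the cycles of the appropriate parity with $p_1\cdots p_{k-1}\le n$, and one state for the empty word. For these $k$, Chebyshev's estimates give $p_k=O(\log n)$. Moreover $R_k^2\le p_1\cdots p_k$, so
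$$p_kR_k\le p_k^{3/2}(p_1\cdots p_{k-1})^{1/2}.$$
The last factor grows at least geometrically, and summing gives the claim. ∎

## 4. Removable factors and the square-root threshold

A word $w=w_1\cdots w_m$ has the *cuts* $0,\dots,m$. For cuts $i<j$ we write
$$w^{i,j}=w_1\cdots w_i\,w_{j+1}\cdots w_m$$
for the word obtained by removing the factor between them.

**Definition 4.** Let $\chi^b(w)$ be the least number of classes in a partition of the cuts of $w$ such that $c(w^{i,j})=b$ whenever $i<j$ lie in the same class.

Note that $\chi^b(w)$ depends only on the colours of words shorter than $w$.

**Lemma 4.** Let $|w|=m$ and $c(w)=b$. Then $\chi^b(w)\le T^b(m)$ and $\chi^0(w)\chi^1(w)\ge m+1$.

*Proof.* Fix a cover by $T^b(m)$ tiles, and assign to cut $i$ a tile containing $(w_1\cdots w_i,\ w_{i+1}\cdots w_m)$. If $i<j$ receive the same tile, then $c(w^{i,j})=b$. This proves the first inequality.

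For the second, take partitions attaining $\chi^0(w)$ and $\chi^1(w)$. No two cuts share a class in both, because $w^{i,j}$ has only one colour. ∎

**Theorem 3 (Rigidity below the threshold).** Let $f,g:\mathbb N\to\mathbb N$ satisfy $f(n)g(n)\le n$. A language with $T^1(n)\le f(n)$ and $T^0(n)\le g(n)$ for all $n\ge n_0$ is determined by its words of length less than $n_0$. If $f(n)=g(n)=\lfloor\sqrt n\rfloor$, it belongs to PSPACE.

*Proof.* Let $|w|=m\ge n_0$. If $w\in L$, Lemma 4 gives $\chi^1(w)\le f(m)$. If $w\notin L$, it gives $\chi^0(w)\le g(m)$, and so $\chi^1(w)\ge(m+1)/g(m)>f(m)$. Thus
$$w\in L\iff\chi^1(w)\le f(|w|),$$
which determines $L$ by induction on the length.

This equivalence is also a recursive algorithm. It computes and stores the $O(m^2)$ colours $c(w^{i,j})$, and then tries all partitions of the cuts. Words shorter than $n_0$ are looked up in a finite table. The recursion has depth at most $m$, so polynomial space suffices for $f(n)=\lfloor\sqrt n\rfloor$. ∎

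**Corollary 1.** Every language outside PSPACE satisfies $\max(T^0(n),T^1(n))>\sqrt n$ for infinitely many $n$. This is optimal up to a constant factor, even for undecidable unary languages.

*Proof.* The first statement is the contrapositive of Thm. 3. The second follows from Thm. 1 with $\alpha=1/2$, since only countably many languages are decidable. ∎

**Remark 1.** The decidable staircase languages do no better. Suppose $\sigma_{k+1}\ne\sigma_{k+2}$, so that $a^{d_k}$ and $a^{d_{k+1}}$ have different colours. Removing $t$ letters from each, with $0<t<d_k$, gives words of equal colour: their lengths are congruent and nonzero modulo $d_k$. So no two of the cuts $0,\dots,d_k-1$ share a tile in both words, and $T^0(n)T^1(n)\ge n/3$ for $n=d_{k+1}$.

## 5. Relating small automata and periodic monoids

For automata we can go further, because a loop can be repeated as well as removed. We call an automaton *$b$-sound* if every word it accepts, of any length, has colour $b$.

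**Lemma 5 (Small automata are sound).** Assume $N^0(m)N^1(m)\le m$ for all $m\ge n_0$. Then every $(b,n)$-optimal automaton with $n\ge n_0$ is $b$-sound.

*Proof.* Suppose such an automaton $P$ accepts a word of colour $1-b$, and let $w$ be a shortest one. Then $m:=|w|>n$. A $(1-b,m)$-optimal automaton $Q$ also accepts $w$, and $|P||Q|\le m$ by monotonicity.

Fix accepting runs of both automata. Two of the $m+1$ cuts carry the same pair of states. Removing the factor between them gives a shorter word accepted by both. It has colour $1-b$ because $Q$ accepts it, a contradiction. ∎

For the next definition and two lemmas, fix a nonempty word $u$ and an integer $\tau\ge1$.

A run of $P$ on $xu^iy$ is *looping* if two of the states reached after $x,xu,\dots,xu^i$ coincide. This is automatic when $i\ge|P|$. A closest repetition gives a *loop length* $\ell$ with $1\le\ell\le|P|$. If the run is accepting, then $P$ has a looping accepting run on $xu^{i+\ell t}y$ for every $t\ge0$.

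**Definition 5 (Linked automata).** A $0$-sound automaton $P_0$ and a $1$-sound automaton $P_1$ are *linked* if there are words $x,y$ and exponents $i_0\equiv i_1\pmod\tau$ such that each $P_b$ has a looping accepting run on $xu^{i_b}y$.

**Lemma 6.** If $\tau$ is divisible by all positive integers up to $|P_0|$, then $P_0$ and $P_1$ are not linked.

*Proof.* Otherwise let $\ell_0,\ell_1$ be the loop lengths. Their greatest common divisor divides $\tau$, and hence $i_1-i_0$. So $i_0+\ell_0t_0=i_1+\ell_1t_1$ for some $t_0,t_1\ge0$. Both automata then accept the same word, contradicting soundness. ∎

The following lemma makes either one of the two words short, independently of $\tau$. The other word is allowed to become long.

**Lemma 7 (One-sided shortening).** Let $P_0,P_1$ be linked, $S=|P_0||P_1|$ and $b\in\{0,1\}$. The witnesses in Definition 5 can be chosen such that $|x|,|y|<S$ and $|P_b|\le i_b<2S$.

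*Proof.* While $|x|\ge S$, two cuts of $x$ carry the same pair of states, and we remove the factor between them from both runs. We treat $y$ in the same way.

Let $\ell_0,\ell_1$ be the loop lengths, and put $\ell=\ell_{1-b}$ and $r=|P_b|\ell\le S$. We adjust the exponent $i_b$ as follows.

* While it is less than $|P_b|$, increase it by $\ell_b\ell\le r$, using the loop.
* While it is at least $|P_b|+r$, consider the states of $P_b$ after $xu^{j\ell}$ for $0\le j\le|P_b|$. Two coincide. Removing the factor between them decreases the exponent by a multiple of $\ell$ that is at most $r$.

We obtain an accepting run on $xu^iy$ with $|P_b|\le i<|P_b|+r\le2S$ and $i\equiv i_b\pmod\ell$. This run is looping because $i\ge|P_b|$.

Finally choose $t\ge0$ with $t\equiv(i-i_b)/\ell\pmod\tau$. Then $i_{1-b}+\ell t\equiv i\pmod\tau$, and $P_{1-b}$ has a looping accepting run with exponent $i_{1-b}+\ell t$. ∎

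**Theorem 4.** Let $u$ be a nonempty word, $\kappa=2|u|+2$ and $n_0\ge1$. If $N^0(n)N^1(n)<n/\kappa$ for all $n\ge n_0$, then $u^\tau\sim u^{2\tau}$ for $\tau=n_0!$.

*Proof.* By Lemma 5, all optimal automata for lengths at least $n_0$ are sound.

Firstly, we show that no linked pair exists. Otherwise choose one with $S=|P_0||P_1|$ minimal, and put $n=\kappa S$. By Lemma 6 we have $|P_0|>n_0$, so $n\ge n_0$. Hence $N^0(n)N^1(n)<S$, and there is a colour $b$ with $N^b(n)<|P_b|$.

Apply Lemma 7 with this $b$. The word $xu^{i_b}y$ has colour $b$ and length less than $2S+2S|u|=n$. So a $(b,n)$-optimal automaton $P'$ accepts it. The run is looping, since $i_b\ge|P_b|>|P'|$. Replacing $P_b$ by $P'$ gives a smaller linked pair, a contradiction.

Secondly, suppose that $xu^\tau y$ and $xu^{2\tau}y$ have different colours, with $|xy|$ minimal. Let $m=|xu^{2\tau}y|\ge n_0$. Take $(b,m)$-optimal automata $P_b$, and put $S=|P_0||P_1|<m/\kappa$. Each automaton accepts one of the two words.

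If $|x|\ge S$ or $|y|\ge S$, we could remove a factor of it from both runs, and by soundness the colours would still differ. So $|xy|<2S$ by minimality, and
$$2\tau|u|=m-|xy|>\kappa S-2S=2S|u|.$$
Thus $\tau>S$, both runs are looping, and $P_0,P_1$ are linked. This contradicts the first part. ∎

**Corollary 2.** If the syntactic monoid of $L$ is not periodic, there is an $\varepsilon>0$ such that $N^0(n)N^1(n)\ge\varepsilon n$ for infinitely many $n$. This applies to every nonregular bounded or commutative language. For unary languages one may take $\varepsilon=1/4$.

*Proof.* Apply Thm. 4 to a word with infinitely many inequivalent powers. In the unary case, this word can be the single letter.

It remains to check that a commutative or bounded language with a periodic syntactic monoid is regular. A finitely generated commutative periodic monoid is finite, which settles the first case.

Now let $L\subseteq u_1^*\cdots u_r^*$, and choose $\tau$ with $u_j^\tau\sim u_j^{2\tau}$ for all $j$. The colour of $u_1^{t_1}\cdots u_r^{t_r}$ is unchanged when an exponent $t_j\ge\tau$ is increased by $\tau$. So $L$ is a finite union of products of sets of the form $\{u_j^t\}$ and $u_j^t(u_j^\tau)^*$. ∎

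In these classes, therefore, $\max(N^0(n),N^1(n))=\Omega(\sqrt n)$ infinitely often. By Thm. 2 the exponent cannot be raised.

## 6. Languages whose syntactic monoid is a group

Infinite finitely generated periodic groups exist, so Corollary 2 does not cover all groups. We treat them by a second descent, in which cosets take the place of arithmetic progressions.

Suppose that the syntactic morphism $\eta:\Sigma^*\to G$ maps onto a group. Elements of $G$ inherit the colours of their words. Choose $\lambda\ge1$ such that every letter has an inverse word of length at most $\lambda$. Put $N=\max(N^0,N^1)$, and consider the assumption
$$(1+\lambda)N(n)^3\le n/2\quad\text{for all }n\ge n_0.\tag{$*$}$$
It implies $N(n)^2\le n/4$, so Lemma 5 applies. It also implies $N^0(n)N^1(n)=o(n)$. By Thm. 4, the group $G$ is then periodic, so each of its submonoids is a subgroup.

**Lemma 8.** Assume $(*)$, and let $n\ge n_0$ and $|w|\le n/2$. Then there is a subgroup $H$ of index at most $N(n)$ such that $\eta(w)H$ is monochromatic.

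*Proof.* Let $P$ be $(c(w),n)$-optimal and $s=|P|$. For a state $q$, the images of the words labelling loops at $q$ form a subgroup $H_q$. Call $q$ *thin* if $H_q$ has index greater than $s$.

Let $\Omega_q$ be the set of cosets $H_q\eta(v)$, where $v$ labels a path from $q$ inside its strongly connected component. Two such paths with the same endpoint give the same coset, since one return path completes both to loops. So $|\Omega_q|\le s$.

If $q$ is thin, some right coset of $H_q$ lies outside $\Omega_q$. From any right coset, some word therefore leads out of $\Omega_q$, and a shortest such word has length at most $s$. Treating the thin states one after another, we build a word $z$ with $|z|\le s^2$ that has, for each thin $q$, a prefix $v$ with $H_q\eta(v)\notin\Omega_q$. Consequently no loop at a thin state has a label beginning with $z$.

Choose $\bar z$ with $\eta(z\bar z)=1$ and $|\bar z|\le\lambda|z|$. The word $w(z\bar z)^s$ has colour $c(w)$, and its length is at most $n$ by $(*)$. So $P$ accepts it. Among the states reached after $w(z\bar z)^j$ for $0\le j\le s$, some state $q$ occurs twice. It is therefore not thin.

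Inserting arbitrary loops at $q$ gives accepted words for all elements of $\eta(w)H_q$. By soundness they all have colour $c(w)$. ∎

**Theorem 5.** If the syntactic monoid of a nonregular language is a group, there is an $\varepsilon>0$ such that $\max(N^0(n),N^1(n))\ge\varepsilon n^{1/3}$ for infinitely many $n$.

*Proof.* It suffices to derive regularity from $(*)$. Let $K$ be the intersection of all subgroups of index at most $n_0$. It is normal, and it has finite index because $G$ is finitely generated. We show that its cosets are monochromatic, so that the finite group $G/K$ recognises $L$.

Otherwise Lemma 8 gives left cosets $C_b=g_bH_b$ of colour $b$ and finite index, for $b=0,1$, with $C_0K\cap C_1K\ne\emptyset$. Choose such a pair with minimal sum of indices. By symmetry, assume that $H_0$ has the larger index $s$. If $s\le n_0$, then $C_bK=C_b$ for both $b$, which is impossible as the colours differ. So $s>n_0$.

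The set $C_0\cap C_1K$ is nonempty. It is therefore a left coset of $H_0\cap H_1K$, a subgroup of index at most $s^2$. Words act transitively on the left cosets of this subgroup, so $C_0\cap C_1K$ contains an element $\eta(w)$ with $|w|<s^2$.

Lemma 8 with $n=2s^2$ places $\eta(w)$ in a coset $C_0'$ of colour $0$ and index at most $N(2s^2)<s$. Since $\eta(w)\in C_0'K\cap C_1K$, this contradicts minimality. ∎

The bounds translate into a statement on space complexity. For nondecreasing $s$, a nondeterministic machine accepts a language in *weak space* $s(n)$ if each of its words of length $n$ has some accepting computation within that space.

**Corollary 3.** Let $L$ be bounded, or commutative, or have a group as its syntactic monoid. If both $L$ and its complement are accepted by one-way nondeterministic Turing machines in weak space $o(\log n)$, then $L$ is regular.

*Proof.* The configurations using at most $s(n)$ cells form an automaton of size $n^{o(1)}$ that is correct up to length $n$. Silent moves can be removed without adding states. Now apply Corollary 2 or Thm. 5. ∎

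The assumption on the complement is needed: the bounded language $\{a^ib^j\mid i\ne j\}$ is accepted in weak space $O(\log\log n)$, see [10].

## 7. Related work

The closest earlier work is [3]. Its lower bound combines a rank argument with the quadratic simulation of nondeterministic by deterministic communication protocols [1]. That simulation is responsible for the square root in the exponent of $2^{\Omega(\sqrt{\log n})}$. It is also shown in [3] that $T^1$ alone can be as small as $O(\log n)$ for a nonregular language, so both colours must be considered. Our lower bounds use neither rank nor protocols.

Several ingredients of our proofs are known.

* Certifying an inequality by a differing digit, as in Thm. 1, is standard in communication complexity [6].
* Languages defined by the least non-divisor of the input length are classical in the study of small space bounds, going back to Alt and Mehlhorn [2]. The additional point in Thm. 2 is that only the primes of the opposite colour need to be checked.
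* Deciding membership by cancelling factors, for a language and its complement together, is the idea behind the block pumping theorem of Ehrenfeucht, Parikh and Rozenberg [4]. There the number of cuts is constant. Thm. 3 is a quantitative version of their determination argument, with the Nordhaus–Gaddum inequality [8] in place of Ramsey's theorem.
* Assigning cosets of a loop subgroup to the states of an automaton, as in Lemma 8, is a standard device for rational subsets of groups.

Positive solutions of the Burnside problem extend Corollary 2. For example, a finitely generated periodic monoid of matrices over a field is finite [7]. So the corollary also covers every nonregular language whose syntactic monoid embeds into a matrix monoid over a field.

## 8. Conclusion

Nonregular languages can have tiling complexity $O(\sqrt n)$, so Karp's linear bound has no analogue for tilings. The order $\sqrt n$ is the exact threshold for languages outside PSPACE. For nondeterministic automata, $1/2$ is the exact exponent for unary, bounded and commutative languages.

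We have not proved that every nonregular language needs $\Omega(\sqrt n)$ tiles infinitely often. A counterexample would have to be one of the countably many languages that the recursion of Thm. 3 generates from a finite table. In the automaton model, its syntactic monoid would also have to be infinite and periodic.
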